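\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\title[Nonlocal KPP equations with arbitrary dispersal]{Asymptotic Behavior of Nonlocal KPP Equations with Arbitrary Dispersal in Stationary Ergodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
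\begin{abstract}
We prove that a nonlocal Kolmogorov--Petrovskii--Piskunov (KPP) equation in a stationary ergodic medium develops a deterministic front for every nonzero integrable dispersal kernel. The kernel may be one-sided or heavy-tailed. The growth rate may vanish on large sets, be unbounded, and have any oscillation. The result extends to all nonlattice dispersal measures when the medium is uniformly continuous, and we show by examples that neither of these two conditions can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
This paper studies how fronts propagate, over long times and large distances, in the equation
\begin{equation}\label{eq}
u_t(x,t)-\int [u(x-y,t)-u(x,t)]\,J(dy)-f(x,t,u,\omega)=0 .
\end{equation}
Here $J$ is a finite measure on $\R^n$ and $f$ is a random KPP nonlinearity, such as $c(x,\omega)u(1-u)$. Fronts are seen on the hyperbolic scale, where the unknown $u^\eps(x,t)=u(x/\eps,t/\eps)$ solves
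\begin{equation}\label{epseq}
u^\eps_t-\frac1\eps\int [u^\eps(x-\eps y,t)-u^\eps(x,t)]\,J(dy)-\frac1\eps f\Big(\frac x\eps,\frac t\eps,u^\eps,\omega\Big)=0,\qquad u^\eps(\cdot,0)=u_0 .
\end{equation}
Put $G=\{u_0>0\}$. The main theorem of Y.~Zhang \cite{Z} states that, almost surely, $u^\eps\to0$ in $\{\phi<0\}$ and $u^\eps\to1$ in the interior of $\{\phi=0\}$, where
\begin{equation}\label{VI}
\max\big(\phi_t+\overline H(D\phi),\phi\big)=0,\qquad \phi(\cdot,0)=0\text{ on }G,\quad \phi(\cdot,0)=-\infty\text{ off }\overline G .
\end{equation}
In that work $J$ has a continuous, even, compactly supported density which is positive near the origin, and $f$ is smooth and independent of $t$. The growth rate $c=f_u(\cdot,0)$ is bounded, is bounded away from zero, and satisfies $\sup c-\inf c<J(\R^n)$.

Our main result, Theorem \ref{main}, shows that a deterministic front forms without any of these conditions. For every nonzero $J\in L^1_+(\R^n)$ and every stationary ergodic KPP nonlinearity, $u^\eps$ converges in $\Lloc$ to the indicator of $\{x\in G+t\cW\}$. The set $\cW$ is deterministic and convex; it may be unbounded and need not contain the origin. The convergence is locally uniform away from the front if $c$ is uniformly continuous and $f$ is uniformly positive.

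It is natural to hope that the same is true for every measure $J$. Theorem \ref{sharp} disproves this in two ways. Among nontrivial measures with an exponential moment, homogenization holds in all uniformly continuous media \emph{if and only if} the support of $J$ generates a dense subgroup of $\R^n$. Moreover, for a singular $J$ with this property, homogenization can fail in a bounded measurable medium.

For local diffusions the subject goes back to Freidlin \cite{F} and to Evans and Souganidis \cite{ES}. Stationary ergodic coefficients were considered by Lions and Souganidis \cite{LS}, and the associated Hamilton--Jacobi equations in time-dependent media were homogenized in \cite{KV,JST}. The closest result to ours, apart from \cite{Z}, is due to Zlato\v s \cite{Zl}. He proved convergence to the indicator of $G+t\cW$ in time-periodic, spatially ergodic media, with no bound on the oscillation. Y.~P.~Zhang and Zlato\v s \cite{ZZ} treated local diffusions in temporally mixing media. The nonlocal theorem in \cite{Zl} requires even, exponentially decaying kernels that are bounded below near the origin, and a uniformly positive Lipschitz reaction. It also assumes a parabolic Harnack inequality. That inequality is false for integrable kernels, since a narrow spike in the initial datum persists without spreading appreciable mass. On the other hand, \cite{Zl} allows kernels with a nonintegrable singularity, which we do not treat.

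Spreading speeds for \eqref{eq} were found in periodic media by Shen and Zhang \cite{SZ} and in one-dimensional almost periodic media by Liang and Zhou \cite{LZ}. In homogeneous media, see \cite{FKT} for anisotropic kernels and \cite{Ga} for the acceleration caused by heavy tails. Jing and Q.~Zhang \cite{JZ} recently homogenized Hamilton--Jacobi--Bellman equations with a stable-type diffusion.

The oscillation condition enters \cite{Z} through estimates for an approximate cell problem, and we do not use that problem. We apply the subadditive ergodic theorem to the linearized equation, as in the large deviation theory of random media \cite{Sz,V,RS}. Uniformity is obtained from the familiar combination of Egorov's theorem and the ergodic theorem (see \cite{AS}). Three further observations let us remove the remaining hypotheses. First, the jump process can be steered at linear cost within the cone generated by $\supp J$, which replaces the Harnack inequality. Second, the growth exponent is a supremum over finite times, so it is continuous under monotone truncation of $c$. Third, a logarithmic energy estimate forces $u^\eps\to1$ behind the front, even when $f$ vanishes on most of the space.

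Section \ref{s:prelim} lists the assumptions and Section \ref{s:main} states the results. Section \ref{s:lin} contains the estimates for the linearized equation, and Section \ref{s:H} constructs the effective Hamiltonian. We prove Theorem \ref{main} and an extension to random kernels in Section \ref{s:proof}. The counterexamples are in Section \ref{s:sharp}.

\section{Preliminaries and Assumptions}\label{s:prelim}
Let $J$ be a finite nonnegative Borel measure and $\bar J=J(\R^n)$. We write $J*h(x)=\int h(x-y)J(dy)$. We assume that $J$ is \emph{nonlattice}:
\begin{equation}\label{nonlattice}
\text{there is no }\xi\ne0\text{ such that }\xi\cdot y\in\Z\text{ for all }y\in\supp J .
\end{equation}
Equivalently, $\supp J$ generates a dense subgroup of $\R^n$. The closed convex cone $\cC$ generated by $\supp J$ then has nonempty interior $\cC^\circ$. We call $J$ \emph{spread out} if some convolution power of $J$ has a nonzero absolutely continuous part. Every nonzero integrable kernel is spread out, and every spread out measure is nonlattice. We say that $J$ \emph{has an exponential moment} if $\int e^{\alpha|y|}J(dy)<\infty$ for some $\alpha>0$.

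The medium is a probability space $(\Omega,\mathcal F,\mathbb P)$ with a jointly measurable, measure-preserving, ergodic action $(\tau_Z)_{Z\in\R^{n+1}}$ of space-time. Time-independent media are those with $\tau_{(0,t)}=\mathrm{id}$. For a random variable $b$ we write $b(x,t)=b(\tau_{(x,t)}\omega)$.

The function $f$ is Borel in $(x,t,u)$, with $u\in[0,1]$, and
\begin{equation}\label{lip}
\begin{gathered}
f(x,t,0,\omega)=f(x,t,1,\omega)=0,\\
|f(x,t,u,\omega)-f(x,t,u',\omega)|\le\Lambda(x,t,\omega)|u-u'|,
\end{gathered}
\end{equation}
where $\Lambda(x,\cdot,\omega)\in\Lloc(\R)$ for all $x$ and $\omega$. We assume that there is a measurable $g:[0,1]\times\Omega\to[0,\infty)$, continuous in $u$, such that, with $c=g(0,\cdot)$,
\begin{gather}
g(u,\tau_{(x,t)}\omega)\,u\le f(x,t,u,\omega)\le c(\tau_{(x,t)}\omega)\,u,\label{kpp}\\
\mathbb P[g(u,\cdot)>0]>0\quad\text{for each }u\in[0,1).\label{nondeg}
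\end{gather}
For stationary $f$ one takes $g=f/u$. Then \eqref{kpp} is the KPP condition, and \eqref{nondeg} only excludes intermediate constant equilibria. The formulation also covers the uniformly KPP reactions of \cite{Zl}, for which only $c$ is stationary. There one takes $g=\max\{c-\psi(u),g_0(u)\}$ with suitable deterministic $\psi$ and $g_0$.

We require that
\begin{equation}\label{alt}
J\text{ is spread out,}\quad\text{or}\quad |g(u,\tau_{(x,0)}\omega)-g(u,\omega)|\le\varpi(|x|)\text{ for all }u,x,\omega,
\end{equation}
where $\varpi$ is a nondecreasing function with $\varpi(0+)=0$. For the initial datum we assume that
\begin{equation}\label{u0}
u_0\in C(\R^n;[0,1]),\text{ and }G=\{u_0>0\}\text{ is nonempty and bounded}.
\end{equation}
If $c$ is bounded and $J$ has an exponential moment, we also allow unbounded $G$. The next two conditions are used only for uniform convergence:
\begin{gather}
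|c(\tau_{(x,0)}\omega)-c(\omega)|\le\varpi(|x|)\quad\text{for all }x,\omega,\label{uc}\\
g(u,\omega)\ge g_0(u)\quad\text{for some continuous }g_0:[0,1)\to(0,\infty).\label{pos}
\end{gather}

A solution of \eqref{eq} is a Borel function with values in $[0,1]$ which, for every $x$, is locally absolutely continuous in $t$ and satisfies the equation for a.e.\ $t$. Starting from $u^0=0$, solve the ordinary differential equations
\begin{equation}\label{iter}
u^{j+1}_t=J*u^j-\bar Ju^{j+1}+f(x,t,u^{j+1},\omega)
\end{equation}
with the given initial datum. The $u^j$ stay in $[0,1]$ and increase to the minimal solution, which is the solution we always use. By Gronwall's inequality it is the only solution when $\Lambda$ is bounded.

We need two ergodic theorems, for which see \cite{B} and \cite{K} respectively.
\begin{proposition}\label{erg}
If $h\in L^1(\Omega)$, then almost surely $\fint_{V/\eps}h(\tau_Z\omega)\,dZ\to\E h$ as $\eps\to0$ for every box $V\subset\R^{n+1}$.
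\end{proposition}
\begin{proposition}\label{kingman}
Let $\sigma$ preserve $\mathbb P$. Let $M_j$ be random variables in $(-\infty,\infty]$ such that $M_1$ is bounded below and $M_{i+j}\ge M_i+M_j\circ\sigma^i$. Then $M_j/j$ converges almost surely to a $\sigma$-invariant limit, whose mean is $\lim_j\E M_j/j=\sup_j\E M_j/j$.
\end{proposition}

\section{Main Theorem, Heuristic Derivation}\label{s:main}
Put $\phi^\eps=\eps\log u^\eps$. Given an upper semicontinuous concave function $\ell:\R^n\to[-\infty,\infty]$, define
\begin{equation}\label{defs}
\begin{gathered}
\cW=\{\ell\ge0\},\qquad \overline H(p)=\inf_v[p\cdot v-\ell(v)],\\
\phi(x,t)=\min\Big\{0,\ \sup_{y\in G}t\,\ell\Big(\frac{x-y}t\Big)\Big\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{nonlattice}--\eqref{u0}. There is a deterministic such $\ell$, depending only on $J$ and $c$, for which $\cW$ has nonempty interior and the following hold almost surely in $\R^n\times(0,\infty)$ as $\eps\to0$.
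\begin{enumerate}
\item[(i)] $u^\eps\to\one_{\{x\in G+t\cW\}}$ in $\Lloc$, and $\phi^\eps\to\phi$ locally in measure.
\item[(ii)] Under \eqref{uc}, $u^\eps\to0$ locally uniformly in $\{x\notin\overline G+t\cW\}$. If also $\cC=\R^n$, then this set is $\{\phi<0\}$ and $\phi^\eps\to\phi$ locally uniformly.
\item[(iii)] Under \eqref{pos}, $u^\eps\to1$ locally uniformly in $\operatorname{int}\{\phi=0\}$, which contains $\{x\in G+t\cW\}$.
\end{enumerate}
\end{theorem}

Since $\phi$ may equal $-\infty$, the convergence in measure in (i) means that $e^{\phi^\eps}\to e^\phi$ in $\Lloc$. The next statement describes when the front has finite speed. Put $H_0(p)=\bar J-\int e^{-y\cdot p}J(dy)$.

\begin{proposition}\label{speed}
We have $H_0-\|c\|_\infty\le\overline H\le H_0-\E c$, and $\cW$ is bounded if and only if $\overline H$ is finite near $0$. In a time-independent medium, $\cW$ is bounded if and only if $c\in L^\infty(\Omega)$ and $J$ has an exponential moment. In such a medium, $\cW=\cC$ whenever $c\notin L^\infty(\Omega)$.
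\end{proposition}

Suppose that $\cC=\R^n$, $c$ is bounded and $J$ has compact support, as in \cite{Z}. Then $\overline H$ is finite and $-\overline H$ is superlinear. The supremum in \eqref{defs} is the Hopf--Lax formula for $\overline H$, and $\phi$ is the viscosity solution of \eqref{VI}. Indeed, the equation holds where $\phi<0$. At any point, an optimal velocity $v$ satisfies $\phi(x-sv,t-s)\ge\phi(x,t)-s\ell(v)$ for $0<s<t$, which gives the subsolution inequality.

Conditions \eqref{nonlattice} and \eqref{alt} cannot be omitted from (i), nor \eqref{pos} from (iii).

\begin{theorem}\label{sharp}
In the following examples $G$ is bounded, and $f$ is stationary, independent of $t$, and satisfies \eqref{lip}--\eqref{nondeg}.
\begin{enumerate}
\item[(a)] Let $J$ have an exponential moment, not be concentrated at $0$, and violate \eqref{nonlattice}. There is a smooth periodic $c\ge1$ such that, for $f=c\min\{u,1-u\}$, no subsequence of $u^\eps$ converges in $\Lloc$.
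\item[(b)] There are a nonlattice $J$ supported in $[0,1]\subset\R$ and a stationary ergodic $c$ with values in $\{2,5\}$ such that, for $f=c\min\{u,1-u\}$ and $G=(-1,0)$, almost surely $u^\eps$ has no limit in $\Lloc$.
\item[(c)] Let $J$ be an even, compactly supported probability density on $\R$. There is a smooth $f$, positive for $0<u<1$ and with $1\le c\le3/2$, such that almost surely $u^\eps$ does not converge uniformly to $1$ on any open subset of $\{x\notin\overline G\}$.
\end{enumerate}
\end{theorem}

Part (c) shows that a uniform positivity condition is needed for locally uniform convergence in the setting of \cite{Z} as well. Our last result allows the kernel to be random.

\begin{theorem}\label{random}
Replace $J(dy)$ in \eqref{eq} by a measurable kernel $\mathcal J(dy,\tau_{(x,t)}\omega)$ with $J\le\mathcal J\le J_1$, where $J$ is spread out and $J_1$ is a finite measure supported in $\cC$. Assume \eqref{lip}, \eqref{kpp}, \eqref{pos}, and \eqref{u0} with $G$ bounded. Then parts {\rm(i)} and {\rm(iii)} of Theorem \ref{main} hold for a deterministic $\ell$.
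\end{theorem}

Here is the idea behind \eqref{defs}. Ahead of the front the equation is nearly linear, and an observer moving with velocity $v$ should see the linear solution grow like $e^{t\ell(v)}$. Since $\ell$ is concave, straight paths are optimal. Along a straight path with $\ell(v)<0$ the density stays small, so saturation plays no role. Along one with $\ell(v)>0$ saturation caps the exponent at $0$. This suggests the formula for $\phi$.

\section{Estimates for the Linearized Problem}\label{s:lin}
Let $Y$ be the compound Poisson process that jumps by $y$ at rate $J(dy)$. Its law $\bP$, with expectation $\bE$, is independent of the medium. For $b\ge0$, Borel $h\ge0$ and $s\le t$, define
\[
S^b_{s,t}h(x)=\bE\Big[h(x-Y_{t-s})\exp\int_0^{t-s}b(x-Y_r,t-r)\,dr\Big]\in[0,\infty].
\]
The Markov property gives $S^b_{s,t}=S^b_{r,t}S^b_{s,r}$ for $s\le r\le t$. Conditioning on the first jump shows that $w(\cdot,t)=S^b_{s,t}h$ satisfies the Duhamel form of $w_t=J*w+(b-\bar J)w$. If $J$ has an exponential moment, then for some $\alpha,C>0$,
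\begin{equation}\label{tail}
\bP(|Y_t|\ge R)\le e^{-\alpha R}\,\bE e^{\alpha|Y_t|}\le e^{Ct-\alpha R}.
\end{equation}

\begin{lemma}\label{comp}
Let $u$ be the minimal solution of \eqref{eq}.
\begin{enumerate}
\item[(a)] $u(\cdot,t)\le S^c_{0,t}u(\cdot,0)$.
\item[(b)] Suppose that $0\le b\le k$ and that $f\ge bu$ for $0\le u\le\theta$. If $0\le h\le\min\{u(\cdot,s),\theta e^{-k(t-s)}\}$, then $u(\cdot,t)\ge S^b_{s,t}h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The iterates in \eqref{iter} satisfy $u^{j+1}_t\le J*u^j+(c-\bar J)u^{j+1}$. So (a) follows by induction from Duhamel's formula.

In (b), the function $w(\cdot,r)=S^b_{s,r}h$ is at most $\theta$ for $s\le r\le t$. Hence $f\ge bu$ wherever $w>u$. The bounded function $z=(w-u)_+$ therefore satisfies $z_t\le J*z+kz$ and vanishes at time $s$. Iterating gives $z\le((\bar J+k)(t-s))^j/j!$ for every $j$, so $z=0$.
\end{proof}

For $Z=(y,s)$ and $Z'=(x,t)$ with $s<t$, we call $(x-y)/(t-s)$ the \emph{slope} from $Z$ to $Z'$. The next lemma is our substitute for the Harnack inequality.

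\begin{lemma}\label{steer}
Let $V\subset\cC^\circ$ be compact and $0<\rho\le1$. There is $C=C(V,\rho,J)$ with the following property. If $t-s\ge C$, the slope from $(y,s)$ to $(x,t)$ lies in $V$, and $|x'-x|\le2$, then for all $b,h\ge0$,
\begin{equation}\label{steer1}
S^b_{s,t}h(x')\ge e^{-C(t-s)}\inf_{B(y,\rho)}h .
\end{equation}
If $J$ is spread out, then also
\begin{equation}\label{steer2}
S^b_{s,t}h(x')\ge e^{-C(t-s)}\int_{B(y,1)}h .
\end{equation}
\end{lemma}
\begin{proof}
We have $S^b_{s,t}h(x')\ge\bE h(x'-Y_{t-s})$. Since $V$ can be slightly enlarged, \eqref{steer1} follows once we show that
\begin{equation}\label{steer3}
\bP(|Y_t-tv|<\rho)\ge e^{-Ct}\quad\text{for }v\in V,\ t\ge C .
\end{equation}
Let $\Sigma$ be the set of finite sums of points of $\supp J$, including $0$. For $t>0$, the law of $Y_t$ charges every open ball that meets $\Sigma$. By compactness there is a finite $F\subset\supp J$ whose convex cone $\cC_F$ contains $V$ in its interior. Rounding down coefficients shows that every point of $\cC_F$ lies within $D=\sum_{y\in F}|y|$ of $\Sigma$.

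By \eqref{nonlattice}, $\Sigma-\Sigma$ is dense. Choose finitely many $a_i,a_i'\in\Sigma$ such that the balls $B(a_i-a_i',\rho)$ cover $\overline B_D$, and put $a=\sum_ia_i'$. Since $a+a_i-a_i'\in\Sigma$, every point of $a+\cC_F$ is at distance less than $\rho$ from $\Sigma$. Fix $T$ such that $tV+\overline B_1\subset a+\cC_F$ for all $t\ge T$.

The function $z\mapsto\bP(|Y_T-z|<\rho)$ is lower semicontinuous and positive on $a+\cC_F$. With probability at least $e^{-\bar JT}$ there is no jump during $[T,2T]$. Hence there is $\theta>0$ such that
\[
\bP(|Y_t-z|<\rho)\ge\theta\quad\text{for }t\in[T,2T],\ z\in tV+\overline B_1 .
\]
Given $t\ge T$, divide $[0,t]$ into intervals with lengths in $[T,2T]$, and require $|Y_{t_j}-t_jv|<\rho$ at each endpoint $t_j$. By the Markov property this has probability at least $\theta^{t/T}$, which proves \eqref{steer3}.

If $J$ is spread out, some convolution power of $J$ dominates a nonzero bounded integrable density. The convolution square of that density is continuous. So the law of $Y_1$ dominates a positive multiple of Lebesgue measure on some ball. Convolve with the law of $Y_{t-1}$, and apply \eqref{steer3} with the radius of that ball and a slightly larger $V$. We find that the law of $Y_t$ dominates $e^{-Ct}dz$ on $tV+B_3$ for large $t$. This gives \eqref{steer2}.
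\end{proof}

\section{The Effective Hamiltonian $\overline H(p)$}\label{s:H}
\subsection{The growth exponent}
For $Z=(y,s)$ and $Z'=(x,t)$ with $s<t$, put
\[
m^b(Z,Z')=\log\inf_{\overline B(x,1)}S^b_{s,t}\one_{B(y,1)} .
\]
This quantity is jointly stationary. By the projection theorem it is measurable for the completion of $\mathcal F$. The semigroup property and Lemma \ref{steer} give
\begin{gather}
m^b(Z,Z'')\ge m^b(Z,Z')+m^b(Z',Z''),\label{super}\\
m^b(Z,Z')\ge-C(t-s)\quad\text{if the slope lies in }V\text{ and }t-s\ge C.\label{cheap}
\end{gather}
We use \eqref{super} only when neither term on the right is $-\infty$. For $v\in\cC^\circ$ write $M^b_t(v)=m^b(0,t(v,1))$.

\begin{proposition}\label{limit}
For each $v\in\cC^\circ$ there is a constant $\ell^b(v)\in(-\infty,\infty]$ such that $M^b_t(v)/t\to\ell^b(v)$ almost surely. With $C$ as in \eqref{cheap} for $V=\{v\}$,
\begin{equation}\label{supformula}
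\ell^b(v)=\lim_{t\to\infty}\frac{\E M^b_t(v)}t=\sup_{t\ge C}\frac{\E M^b_t(v)}t .
\end{equation}
The function $\ell^b$ is concave on $\cC^\circ$. It is therefore either finite and continuous, or identically $+\infty$.
\end{proposition}
\begin{proof}
Write $e=(v,1)$ and drop $b$ and $v$ from the notation. For any $T\ge C$, Proposition \ref{kingman} applies to $M_{jT}$ with $\sigma=\tau_{Te}$. If $t-jT$ and $j'T-t$ lie in $[T,2T]$, then
\begin{equation}\label{sandwich}
M_{jT}-2CT\le M_t\le M_{j'T}+2CT .
\end{equation}
So $M_t/t$ converges almost surely to a $\tau_{Te}$-invariant limit $\lambda(\omega)$. Since $T\ge C$ was arbitrary, $\E\lambda$ equals both expressions on the right of \eqref{supformula}.

Fix $Z\in\R^{n+1}$, and let $T'$ be a large multiple of $T$. The slopes from $-T'e$ to $Z$ and from $Z+te$ to $(t+T')e$ are then close to $v$. By \eqref{super} and \eqref{cheap},
\[
M_{t+2T'}(\tau_{-T'e}\omega)\ge M_t(\tau_Z\omega)-C',
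\]
with $C'$ independent of $t$. Thus $\lambda\ge\lambda\circ\tau_Z$ almost surely. The same holds for $-Z$, so $\lambda$ is constant by ergodicity.

Finally, for $0<\theta<1$ and large $t$, stationarity and \eqref{super} give
\[
\E M_t(\theta v+(1-\theta)v')\ge\E M_{\theta t}(v)+\E M_{(1-\theta)t}(v').
\]
This proves concavity.
\end{proof}

We define $\ell=\ell^c$ on $\cC^\circ$ and $\ell=-\infty$ off $\cC$. For $v\in\partial\cC$ we set
\[
\ell(v)=\limsup_{\cC^\circ\ni w\to v}\ell(w).
\]
Then $\ell$ is concave and upper semicontinuous. To compare with the nonlinear equation we need the truncated rates
\[
b_k=\min\Big\{k,\ \min_{0\le u\le1/k}g(u,\cdot)\Big\}.
\]
They increase pointwise to $c$, and $f\ge b_ku$ for $u\le1/k$.

\begin{lemma}\label{trunc}
For each $v\in\cC^\circ$, $\ell^{b_k}(v)$ increases to $\ell(v)$.
\end{lemma}
\begin{proof}
Clearly $\ell^{b_k}\le\ell^{b_{k+1}}\le\ell$. Fix a large $t$. The functions $w_k=S^{b_k}_{0,t}\one_{B_1}$ increase to $S^c_{0,t}\one_{B_1}$.

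If $J$ is spread out, \eqref{steer2} gives a constant $T$, independent of $k$ and $t$, such that
\[
M^{b_k}_{t+T}\ge\log\int_{B(tv,1)}w_k-CT .
\]
The right side is bounded below and increases to a limit that is at least $M^c_t-C'$. Monotone convergence and \eqref{supformula} yield $\lim_k\ell^{b_k}(v)\ge(\E M^c_t-C')/(t+T)$. Now let $t\to\infty$.

Otherwise $b_k$ is continuous in $x$ by \eqref{alt}, so $w_k$ is lower semicontinuous by Fatou's lemma. The minimum over a compact set commutes with increasing limits of such functions. Hence $M^{b_k}_t\uparrow M^c_t$, and we conclude in the same way.
\end{proof}

\subsection{Homogenization of the linear problem}
Let
\[
S^{b,\eps}_{s,t}h(x)=S^b_{s/\eps,t/\eps}[h(\eps\,\cdot)](x/\eps),\qquad m^b_\eps(Z,Z')=\eps\,m^b(Z/\eps,Z'/\eps).
\]

\begin{proposition}\label{linear}
Almost surely, the following hold whenever $\eps\to0$ and $(x_\eps,t_\eps)\to(x,t)$ with $t>0$.
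\begin{enumerate}
\item[(a)] If $b\in\{c,b_1,b_2,\dots\}$, $r>0$, $s<t$, and $v=(x-y)/(t-s)\in\cC^\circ$, then
\[
\liminf\eps\log S^{b,\eps}_{s,t_\eps}\one_{B(y,r)}(x_\eps)\ge(t-s)\ell^b(v).
\]
\item[(b)] If $K\subset\R^n$ is compact, then
\[
\limsup\eps\log\fint_{B(x_\eps,\eps)}S^{c,\eps}_{0,t_\eps}\one_K\le\max_{y\in K}t\,\ell\Big(\frac{x-y}t\Big).
\]
Under \eqref{uc}, the average can be replaced by the value at $x_\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Good base points.} Fix $b$ and a rational $w\in\cC^\circ$. By Egorov's theorem and \eqref{sandwich}, the convergence $M^b_t(w)/t\to\ell^b(w)$ is uniform on some $E\in\mathcal F$ with $\mathbb P[E]>0$. By Proposition \ref{erg}, almost surely every box contains, for all small $\eps$, a point $Z'$ with $\tau_{Z'/\eps}\omega\in E$. We discard a null set for each of the countably many pairs $(b,w)$. Then for every $Z\in\R^{n+1}$ there are $Z_\eps\to Z$ such that
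\begin{equation}\label{good}
m^b_\eps\big(Z_\eps,Z_\eps+\lambda(w,1)\big)\to\lambda\ell^b(w)\quad\text{for all }\lambda>0 .
\end{equation}

\emph{Step 2: Proof of (a).} Choose $V=\overline B(v,2\sigma)\subset\cC^\circ$. For small $\delta>0$, take a rational $w\in\cC^\circ$ with $(t-s)|w-v|<\sigma\delta$. Put $Z=(y,s)+\delta(v,1)$, take $Z_\eps$ from Step 1, and put $Z'_\eps=Z_\eps+(t-s-2\delta)(w,1)$.

For small $\eps$, the slopes from $(y,s)$ to $Z_\eps$ and from $Z'_\eps$ to $(x_\eps,t_\eps)$ lie in $V$. Both segments have duration $\delta+o(1)$. By \eqref{super}, \eqref{cheap} and \eqref{good},
\[
\liminf m^b_\eps\big((y,s),(x_\eps,t_\eps)\big)\ge(t-s-2\delta)\ell^b(w)-2C\delta .
\]
Letting $\delta\to0$ proves (a).

\emph{Step 3: Proof of (b).} Cover $K$ by $O(\eps^{-n})$ balls of radius $\eps$ centered in $K$. Keep the ball $B(y_\eps,\eps)$ with the largest contribution, and pass to a subsequence so that $y_\eps\to y\in K$. Let $A_\eps$ be the average of $S^{c,\eps}_{0,t_\eps}\one_{B(y_\eps,\eps)}$ over $B(x_\eps,\eps)$, and let $v=(x-y)/t$. It suffices to show that $\limsup\eps\log A_\eps\le t\ell(v)$. If $v\notin\cC$, then $A_\eps=0$ for small $\eps$, because $Y$ stays in $\cC$. So let $v\in\cC$, with $\ell(v)<\infty$.

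We extend the path at both ends in an interior direction. Fix $V=\overline B(v_0,2\sigma)\subset\cC^\circ$. For $\delta>0$, the point $v_\delta=(tv+2\delta v_0)/(t+2\delta)$ lies in $\cC^\circ$. Take a rational $w\in\cC^\circ$ with $(t+2\delta)|w-v_\delta|<\sigma\delta$. Put $Z=(y,0)-\delta(v_0,1)$, take $Z_\eps$ from Step 1, and put $Z'_\eps=Z_\eps+(t+2\delta)(w,1)$. For small $\eps$, the slopes from $Z_\eps$ to $(y_\eps,0)$ and from $(x_\eps,t_\eps)$ to $Z'_\eps$ lie in $V$.

Suppose that $J$ is spread out. Use \eqref{steer1} on the first of these segments and \eqref{steer2} on the second. This gives
\[
m^c_\eps(Z_\eps,Z'_\eps)\ge\eps\log A_\eps-2C\delta-o(1).
\]
By \eqref{good}, $\limsup\eps\log A_\eps\le(t+2\delta)\ell(w)+2C\delta$. Let $\delta\to0$ and use the upper semicontinuity of $\ell$.

Now assume \eqref{uc}, and let $A_\eps$ be the value at $x_\eps$ instead. Translating each path by $d$, where $|d|<\rho\le1$, shows that
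\[
S^c_{0,T}\one_{B(y',2)}(x'+d)\ge e^{-\varpi(\rho)T}S^c_{0,T}\one_{B(y',1)}(x')\quad\text{for all }x',y',T .
\]
Using \eqref{steer1} on both segments, we obtain
\[
m^c_\eps(Z_\eps,Z'_\eps)\ge\eps\log A_\eps-2C(\rho)\delta-\varpi(\rho)t-o(1).
\]
Let $\delta\to0$ and then $\rho\to0$. This proves the pointwise bound. It holds for all sequences $x_\eps$, so it implies the averaged bound. By \eqref{alt}, all cases are covered.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
For $v\in\cC^\circ$, Chebyshev's inequality gives, almost surely,
\[
M^c_t(v)\le t\|c\|_\infty+\log\bP(|Y_t-tv|<1)\le t\big(\|c\|_\infty+p\cdot v-H_0(p)\big)+|p| .
\]
Hence $\overline H\ge H_0-\|c\|_\infty$.

For the other bound, fix $R,k,r>0$. Let $\bP'$ be the law of the process with jump measure $J'=e^{-p\cdot y}\one_{\{|y|\le R\}}J$, and let $v=\int y\,J'(dy)$. The events $A_t=\{|Y_t-tv|\le rt\}$ satisfy $\bP'(A_t)\to1$. On paths up to time $t$ with no jump longer than $R$, the density of $\bP$ with respect to $\bP'$ is $\exp(p\cdot Y_t+t(J'(\R^n)-\bar J))$. For $rt\ge1$, Jensen's inequality gives
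\[
\frac1t\log\fint_{B_1}S^c_{0,t}\one_{\overline B(-tv,2rt)}\ge\frac{\log\bP'(A_t)}t+p\cdot v-|p|r+J'(\R^n)-\bar J+\Xi_t,
\]
where
\[
\Xi_t=\fint_{B_1}\bE'\Big[\frac1t\int_0^t\min\{c(x-Y_s,t-s),k\}\,ds\ \Big|\ A_t\Big]dx .
\]
We have $0\le\Xi_t\le k$ and $\E\Xi_t=\E\min\{c,k\}$. So $\E\limsup\Xi_t\ge\E\min\{c,k\}$ along integer $t$. Apply Proposition \ref{linear}(b) and let $r\to0$. We obtain $p\cdot v-\ell(v)\le\bar J-J'(\R^n)-\E\min\{c,k\}$. Letting $R,k\to\infty$ proves that $\overline H\le H_0-\E c$.

In particular $\sup\ell=-\overline H(0)\ge\E c>0$, so $\cW$ has nonempty interior. By concavity, $\cW$ is then bounded exactly when $\ell(v)\le C-\alpha|v|$ for some $\alpha,C>0$. This is equivalent to the finiteness of $\overline H$ near $0$.

In a time-independent medium, paths without jumps give $S^c_{0,t}\one_{B_1}\ge e^{t(c-\bar J)}$ on $B_1$. Proposition \ref{linear}(b) with $x=0$ and $K=\overline B_r$, $r\to0$, shows that $\ell(0)\ge\|c\|_\infty-\bar J$. If $\|c\|_\infty=\infty$, it follows that $\ell\equiv\infty$ on $\cC$. If $\|c\|_\infty<\infty$, then $\overline H$ is finite near $0$ exactly when $H_0$ is.
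\end{proof}

\section{Proof of Homogenization and Theorem \ref{main}}\label{s:proof}
\subsection{Convergence of $\phi^\eps$}
Fix $\omega$ as in Proposition \ref{linear}, and put
\[
\Phi(x,t)=\max_{y\in\overline G}t\,\ell\Big(\frac{x-y}t\Big).
\]
The maximum is attained and $\Phi$ is upper semicontinuous. When $G$ is unbounded, this follows from $\ell(v)\le C-\alpha|v|$. Thus $\{\Phi<0\}=\{x\notin\overline G+t\cW\}$, and this set is open.

\begin{proposition}\label{hopf}
If $(x_\eps,t_\eps)\to(x,t)$ with $t>0$, then
\[
\liminf\phi^\eps(x_\eps,t_\eps)\ge\phi(x,t),\qquad \limsup\eps\log\fint_{B(x_\eps,\eps)}u^\eps(\cdot,t_\eps)\le\Phi(x,t).
\]
Under \eqref{uc}, we also have $\limsup\phi^\eps(x_\eps,t_\eps)\le\Phi(x,t)$.
\end{proposition}
\begin{proof}
The upper bounds follow from Lemma \ref{comp}(a) and Proposition \ref{linear}(b). If $G$ is unbounded, \eqref{tail} shows that $G\setminus B(x,R)$ contributes at most $e^{(C-\alpha R)/\eps}$, with $C$ independent of $R$. We then let $R\to\infty$.

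For the lower bound, let $\phi_*$ be the lower half-relaxed limit of $\phi^\eps$. Take $y\in G$ with $v=(x-y)/t\in\cC^\circ$, and fix integers $k,N\ge1$. Put
\[
s_j=\frac{jt}N,\qquad y_j=y+s_jv,\qquad a_j=-\frac{kt}N+s_j\min\{0,\ell^{b_k}(v)\}.
\]
We claim that $\phi_*(y_j,s_j)\ge a_j$ for $1\le j\le N$. Suppose that for each $\delta>0$ there is $r>0$ such that, for small $\eps$,
\[
u^\eps(\cdot,s_j)\ge h:=e^{(a_j-\delta)/\eps}\one_{B(y_j,r)} .
\]
This is true for $j=0$, and for $j\ge1$ it follows from the claim at step $j$. Let $(x'_\eps,t'_\eps)\to(y_{j+1},s_{j+1})$. Since $a_j\le-kt/N$, we have $h\le k^{-1}e^{-k(t'_\eps-s_j)/\eps}$ for small $\eps$. So Lemma \ref{comp}(b) applies with $b=b_k$ and $\theta=1/k$. By Proposition \ref{linear}(a),
\[
\liminf\phi^\eps(x'_\eps,t'_\eps)\ge a_j-\delta+\frac tN\ell^{b_k}(v)\ge a_{j+1}-\delta .
\]
This proves the claim.

Let $N\to\infty$ and then $k\to\infty$. By Lemma \ref{trunc}, $\phi_*(x,t)\ge\min\{0,t\ell(v)\}$. Because $G$ is open, and by the definition of $\ell$ on $\partial\cC$, the supremum in \eqref{defs} is unchanged if we require $x-y\in\cC^\circ$. Hence $\phi_*\ge\phi$.
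\end{proof}

If $\cC=\R^n$, then $\ell$ is continuous or identically $+\infty$. So $\phi=\min\{0,\Phi\}$ is finite and continuous. Proposition \ref{hopf} therefore proves Theorem \ref{main}(ii).

For general $\cC$ we use the following fact. If $D$ is convex with nonempty interior, then
\begin{equation}\label{null}
(\overline G+D)\setminus(G+D)\text{ has measure zero}.
\end{equation}
Indeed, a point of $y+D$ with $y\in\overline G$ lies in the closure of the open convex set $y+D^\circ\subset G+D$. So it is not a density point of the complement of $G+D$. Apply \eqref{null} to each nonempty set $D=t\{\ell>a/t\}$ with $a$ rational. It follows that $\phi=\min\{0,\Phi\}$ almost everywhere.

Let $K$ be a compact subset of $\{\Phi<a\}$. Cover its time slices by $O(\eps^{-n})$ balls of radius $\eps$. Proposition \ref{hopf} then gives $\int_Ku^\eps\le e^{a'/\eps}$ for some $a'<a$ and all small $\eps$. Hence $|K\cap\{\phi^\eps\ge a\}|\to0$. Together with the lower bound and $\phi^\eps\le0$, this shows that $\phi^\eps\to\phi$ locally in measure. Taking $a=0$ shows that $u^\eps\to0$ in $\Lloc(\{\Phi<0\})$.

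\subsection{Convergence behind the front}
Let $\cO=\operatorname{int}\{\phi=0\}$. It contains the open set $\{x\in G+t\cW\}$, and $\phi^\eps\to0$ locally uniformly in $\cO$. In view of \eqref{null} with $D=t\cW$, the next proposition completes the proof of Theorem \ref{main}(i).

\begin{proposition}
Almost surely, $u^\eps\to1$ in $\Lloc(\cO)$.
\end{proposition}
\begin{proof}
\emph{Step 1: A logarithmic estimate.} For $a,a'\in(0,1]$ we have
\[
\frac a{a'}-1\ge\log\frac a{a'}+\frac12(a-a')^2 .
\]
To see this, differentiate twice in $a$. Write $\Delta_yh=h(x-\eps y,t)-h(x,t)$ and $f^\eps=f(x/\eps,t/\eps,u^\eps,\omega)$. Divide \eqref{epseq} by $u^\eps/\eps$. On compact subsets of $\cO$, for fixed $R$ and small $\eps$, we get
\[
\frac12\int|\Delta_yu^\eps|^2J(dy)+\frac{f^\eps}{u^\eps}\le\phi^\eps_t-\frac1\eps\int_{B_R}\Delta_y\phi^\eps\,J(dy)+\frac32J(B_R^c).
\]
Integrate against a nonnegative $\zeta\in C_c^\infty(\cO)$, and move the derivative and the difference onto $\zeta$. The first two terms on the right tend to $0$, since $\phi^\eps\to0$ locally uniformly. Letting $R\to\infty$, we conclude that
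\begin{equation}\label{energy}
\int|\Delta_yu^\eps|^2J(dy)+\frac{f^\eps}{u^\eps}\to0\quad\text{in }\Lloc(\cO).
\end{equation}
By \eqref{epseq}, also $\eps u^\eps_t\to0$ in $\Lloc(\cO)$.

Any sequence $\eps\to0$ has a subsequence along which $\Delta_yu^\eps\to0$ in $\Lloc(\cO)$ for $J$-a.e.\ $y$. It suffices to work along such a subsequence. The set
\[
\Gamma=\{Z\in\R^{n+1}:u^\eps(\cdot-\eps Z)-u^\eps\to0\text{ in }\Lloc(\cO)\}
\]
is a group. It contains all time translations and $(y,0)$ for $J$-a.e.\ $y$. Thus $(Y_s,s)\in\Gamma$ for all $s$, $\bP$-almost surely.

\emph{Step 2: Averaging along the jump process.} For a bounded random variable $h$, put
\[
h_T(\omega)=\frac1T\int_0^T\bE h(\tau_{-(Y_s,s)}\omega)\,ds .
\]
Let $\mu$ be the spectral measure of $h-\E h$. By ergodicity it has no atom at $0$. We have
\begin{gather*}
\E|h_T-\E h|^2=\int\Big|\frac1T\int_0^Te^{s\psi(\xi,\eta)}ds\Big|^2\mu(d\xi,d\eta),\\
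\psi(\xi,\eta)=\int(e^{-i\xi\cdot y}-1)J(dy)-i\eta .
\end{gather*}
Here $\operatorname{Re}\psi\le0$, and by \eqref{nonlattice} $\psi$ vanishes only at the origin. Hence $h_T\to\E h$ in $L^2(\Omega)$.

\emph{Step 3: Conclusion.} By \eqref{nondeg}, each $\theta\in[0,1)$ has a compact neighborhood $I$ in $[0,1]$ such that $h=\min\{1,\min_Ig\}$ has positive mean. Take a Lipschitz $\chi:[0,1]\to[0,1]$ that is supported in $I$ and equals $1$ near $\theta$. Countably many sets $\operatorname{int}\{\chi=1\}$ cover $[0,1)$. We assume that Proposition \ref{erg} holds at $\omega$ for the corresponding functions $|h_T-\E h|$, $T\in\mathbb N$.

Let $K\subset\cO$ be a compact box. By \eqref{kpp} we have $\chi(u^\eps(Z))h(\tau_{Z/\eps}\omega)\le f^\eps/u^\eps$. So \eqref{energy} and the Lipschitz continuity of $\chi$ give, for each $Z_0\in\Gamma$,
\[
\int_K\chi(u^\eps(Z))\,h(\tau_{Z/\eps-Z_0}\omega)\,dZ\to0 .
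\]
Average over $Z_0=(Y_s,s)$. By bounded convergence, $\int_K\chi(u^\eps(Z))h_T(\tau_{Z/\eps}\omega)\,dZ\to0$. Therefore
\[
\E h\cdot\limsup\int_K\chi(u^\eps)\le|K|\,\E|h_T-\E h| .
\]
Letting $T\to\infty$ shows that $\int_K\chi(u^\eps)\to0$. For each $\delta>0$, finitely many of the sets $\{\chi=1\}$ cover $[0,1-\delta]$. Hence $|K\cap\{u^\eps\le1-\delta\}|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We adapt the quadratic barrier of \cite{ES}. Let $(x_\eps,t_\eps)\to(x_0,t_0)\in\cO$. Fix $\theta\in(0,1)$ and put $\kappa=\min_{[0,\theta]}g_0$. Choose $R$ with $J(B_R^c)<\kappa/2$. Then choose $r>0$ such that $2r+3\bar JRr<\kappa/2$ and $\overline B(x_0,3r)\times[t_0-2r,t_0+r]\subset\cO$. Put
\[
w=\theta\exp\big(-(|x-x_\eps|^2+|t-t_\eps|^2)/\eps\big),\qquad U=B(x_\eps,r)\times(t_\eps-r,t_\eps].
\]
If $\eps R\le r$, the inequality $e^a-1\ge a$ gives
\[
\eps w_t\le\int_{B_R}\Delta_yw\,J(dy)+\frac\kappa2w\quad\text{in }U .
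\]
Wherever $u^\eps<w$ we have $u^\eps\le\theta$, so $u^\eps$ satisfies the reverse inequality there. Thus $z=(w-u^\eps)_+$ satisfies
\[
\eps z_t\le\int_{B_R}z(x-\eps y,t)\,J(dy)+\kappa z\quad\text{in }U .
\]
On $(B(x_\eps,2r)\times[t_\eps-r,t_\eps])\setminus U$ we have $w\le e^{-r^2/\eps}$, while $\phi^\eps\to0$ uniformly. So $z=0$ on that set for small $\eps$. The iteration in Lemma \ref{comp} gives $z=0$ in $U$, and hence $u^\eps(x_\eps,t_\eps)\ge\theta$.
\end{proof}

\subsection{Random kernels}
\begin{proof}[Proof of Theorem \ref{random}]
In the definition of $S^b_{s,t}$, replace $x-Y_r$ by the process $X_r$ that starts at $x$ and jumps by $-y$ at rate $\mathcal J(dy,\tau_{(X_r,t-r)}\omega)$. The semigroup property and stationarity are unchanged, and $x-X_r\in\cC$. Lemma \ref{comp} holds with the same proof, using $J_1$ in the inequality for $z$. Expanding in the number of jumps gives
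\[
S^b_{s,t}h(x)\ge e^{-J_1(\R^n)(t-s)}\,\bE h(x-Y_{t-s}),
\]
so Lemma \ref{steer} holds too. For spread out $J$, these are the only properties of $S^b$ used in Proposition \ref{limit}, Lemma \ref{trunc}, and Propositions \ref{linear} and \ref{hopf}, apart from the assertions under \eqref{uc}.

We check that $\cW$ has nonempty interior. Choose $R$ with $J_1(B_R^c)<g_0(0)$. The process with its jumps outside $B_R$ suppressed travels a mean distance of at most $RJ_1(\R^n)t$ by time $t$. By Markov's inequality,
\[
|X_t-x|\le2RJ_1(\R^n)t\quad\text{with probability at least }\tfrac12e^{-tJ_1(B_R^c)} .
\]
Proposition \ref{linear}(b) then gives $\sup\ell\ge g_0(0)-J_1(B_R^c)>0$.

The proof of (iii) applies to $\mathcal J$ once $R$ and $r$ are chosen using $J_1$. Part (i) follows from (iii), Proposition \ref{hopf} and \eqref{null}.
\end{proof}

\section{Optimality of the Assumptions}\label{s:sharp}
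We prove Theorem \ref{sharp}. For $f=c\min\{u,1-u\}$, Lemma \ref{comp}(b) applies with $b=c$ and $\theta=1/2$. For this $f$ we also have
\begin{equation}\label{sit}
u_t\ge(c-\bar J)u\quad\text{where }u\le1/2 .
\end{equation}

\subsection{Lattice kernels}
Let $\xi\ne0$ satisfy $\xi\cdot y\in\Z$ on $\supp J$. Put $c=1+2M\sin^2(\pi(\xi\cdot x+\omega))$, with $\omega$ uniform in $\R/\Z$. Then $c$ is constant along the paths of $x-Y$. By Lemma \ref{comp}(a) and \eqref{tail}, there is $R$, independent of $M$, such that $u^\eps\to0$ uniformly on
\[
\{|x|\ge R,\ t\le2,\ c(x/\eps)\le2\}.
\]

Take $y_0\in\supp J\setminus\{0\}$ and a ball $B(x_0,2r)$ on which $u_0\ge\eta_0>0$. Choose $\sigma>0$ so small that $B(x_0+y_0/\sigma,r)\subset\{|x|\ge R\}$. Choose $M>\bar J$ such that
\[
\sigma J(B(y_0,r\sigma))\,e^{(M-\bar J)\sigma}\ge1 .
\]
Put $A=\{c\ge M\}$ and $\eta=\min\{\eta_0,\frac12e^{-(2M+1)\sigma}\}$. Apply Lemma \ref{comp}(b), counting only paths with one jump. If $u\ge\eta$ on $A\cap B(z,\varrho)$ at time $s$, then $u\ge\eta$ on $A\cap B(z+y_0,\varrho-r\sigma)$ at time $s+\sigma$. Iterate this $\lfloor1/(\eps\sigma)\rfloor$ times and use \eqref{sit}. For small $\eps$ we obtain
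\[
u^\eps\ge\eta\quad\text{on }\big(\eps A\cap B(x_0+y_0/\sigma,r/2)\big)\times[1,2].
\]
The indicators of $\eps A$ and of $\{c(x/\eps)\le2\}$ converge weakly to positive constants. A strong limit of $u^\eps$ would therefore be both zero and at least $\eta$ on this cylinder. This proves (a).\qed

\subsection{A singular kernel in a measurable medium}
The kernel will be $J=\delta_1+\sum_kJ_k$, where $J_k$ has many tiny atoms. These atoms drive a large family of periodic counters. A path can stay in the favorable region while moving fast, provided it resets a counter at regular intervals. At a typical point many counters are ready to be reset, but this supply is finite and is replenished slowly. The front is therefore fast on some scales and slow on others.

\emph{Step 1: Construction.} We proceed by induction on $k$, starting from $Q_1=1000$. Given $Q=Q_k$, let $L=L_k$ be a sufficiently large integer depending on $Q$, as required in Step 3. Put $N=N_k=4Q^2L$.

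Choose distinct primes $p_1,\dots,p_N>Q^3$ and integers $r_i$ with $\gamma_i:=Qr_i/p_i\in[Q^{-2},2Q^{-2}]$. By the Chinese remainder theorem there are positive integers $a_i$ with $a_i\equiv r_i\pmod{p_i}$ and $a_i\equiv0\pmod{p_j}$ for $j\ne i$. Let $D$ be a common multiple of the denominators of all earlier atoms, and put
\[
y_i=\frac1{Dp_i},\qquad\xi_i=DQa_i,\qquad J_k=\frac1{NQ}\sum_{i=1}^N\delta_{y_i}.
\]
Modulo $Q$ we have $\xi_iy_j\equiv\gamma_i\delta_{ij}$, and $\xi_iy\equiv0$ if $y$ is $1$ or an earlier atom. Take $D$ so large that $\sum_iy_i\le1/Q$, and that $y_i\sum_{i'}\xi'_{i'}\le(Q')^{-2}$ for all $i$ and for the data $Q',\xi'$ of every earlier level.

The counters are $\theta_i(x)=\xi_ix+\alpha_i$, with phases $\alpha_i$ to be chosen. Call $i$ \emph{ready} at $x$ if the fractional part of $\theta_i(x)$ is less than $Q^{-2}$. Let $R(x)$ be the number of ready indices; it is $1$-periodic in $x$. For independent uniform phases, $R(x)$ is binomial with mean $4L$. By Chebyshev's inequality and Fubini's theorem, we can fix the phases so that
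\begin{equation}\label{ready}
|\{x\in[0,1]:R(x)<2L\}|\le1/L .
\end{equation}
Put
\[
\nu(x)=\sum_i\lfloor\theta_i(x)\rfloor,\qquad A_k=\{x:\nu(x)\equiv\lfloor x/Q\rfloor\ (\mathrm{mod}\ Q)\}.
\]
Since $\nu$ is $1$-periodic modulo $Q$, the set $A_k$ has period $Q^2$ and density $1/Q$. To finish the inductive step, set $T_k=20\sum_{j\le k}Q_j(N_j+1)$ and choose an integer $Q_{k+1}\ge e^{12T_k}$.

We have $\sum_kQ_k^{-1}\le1/500$, so $\bar J\le1.002$. The measure $J$ is nonlattice because it has arbitrarily small positive atoms. Let $\Omega$ be the closure of the image of $\R$ in $\prod_k\R/Q_k^2\Z$, with Haar measure. Translations act ergodically on $\Omega$. Define
\[
c(x,\omega)=5\ \text{ if }x+\omega_k\in A_k\text{ for some }k,\qquad c(x,\omega)=2\ \text{ otherwise}.
\]
We study $u^\eps$ on $E=\{1\le t\le2,\ 4t\le x\le4.5t\}$.

\emph{Step 2: The slow scales.} Let $T_k\le t\le2T_k$, $x\ge4t$, and $X_s=x-Y_s$. Since the initial datum vanishes on $[0,\infty)$,
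\[
u(x,t)\le\bE\Big[\exp\int_0^tc(X_s)\,ds\ ;\ Y_t\ge4t\Big].
\]
Let $\cN$ be the number of jumps up to time $t$.

Fix a level $j\le k$ and drop its index. Along the path, choose representatives of $\theta_i(X_s+\omega_j)$ modulo $Q$ as follows. They do not move at unit jumps or at jumps of earlier levels. At a jump $y_i$ of this level, the $i$th one decreases by $\gamma_i$ and the others do not move. At a jump $y$ of a later level, the $i$th one decreases by $\xi_iy$ for each $i$. Their sum then decreases by at most $2Q^{-2}$ per jump. The sum of their integer parts is nonincreasing and congruent to $\nu(X_s+\omega_j)$. So $[0,t]$ splits into at most $N+1+2\cN/Q^2$ intervals on which $\nu(X_s+\omega_j)$ is constant modulo $Q$.

On one such interval, being in $A_j-\omega_j$ means lying in a fixed $Q^2$-periodic union of intervals of length $Q$. If the path travels a distance $d$ during this time, at most $d/Q+2Q$ unit jumps start from that union. The total distance is at most $\cN$. Hence at most
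\[
5\cN/Q_j+2Q_j(N_j+1)
\]
unit jumps start from $A_j-\omega_j$.

Suppose that $Y_t\ge4t$, that $\cN\le10t$, and that the path avoids $A_j-\omega_j$ for all $j>k$. The small atoms are at most $1/1000$, so there are at least $3.99t$ unit jumps. At most $t/10+T_k/10\le t/5$ of them start from $\{c=5\}$. Thus the number $\cN'$ of unit jumps starting from $\{c=2\}$ is at least $3.7t$. The exponential martingale of this counting process gives
\[
\bE\Big[4^{\cN'}\exp\Big(-3\int_0^t\one_{\{c=2\}}(X_s)\,ds\Big)\Big]=1 .
\]
Since $c=5-3\cdot\one_{\{c=2\}}$, these paths contribute at most $e^{5t}4^{-3.7t}\le e^{-t/10}$.

Paths with $\cN>10t$ contribute at most $e^{5t-10t+\bar J(e-1)t}\le e^{-3t}$. Paths that visit a set $A_j-\omega_j$ with $j>k$ contribute, on average over $\omega$, at most
\[
e^{5t}(1+2t)\sum_{j>k}Q_j^{-1}\le Ce^{-T_k}.
\]
So $\E\int_Eu^{1/T_k}$ is summable in $k$. Consequently $\int_Eu^{1/T_k}\to0$ almost surely.

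\emph{Step 3: The fast scales.} Fix $\omega$ and a large $k$, drop the index, and let $\eps=1/L$. After a translation by at most $Q^2$, which is negligible compared with $L$, we may assume that $\omega_k=0$. Put $\eta=\frac12e^{-Q-5}$. For large $k$ we have $u(\cdot,0)\ge\eta$ on $[-L/4,-L/20]$.

A \emph{reset} is a jump $x\to x-y_i$ with $i$ ready at $x$. It lowers $R$ by $1$ and lowers $\nu$ by $1$ modulo $Q$. A unit jump changes neither. Where $R\ge L$, resets occur at rate at least $L/(NQ)=1/(4Q^3)$.

Let $\mathcal X$ be the set of $x$ whose fractional part is at least the sum of the $y_i$ over the ready indices. Unit jumps and resets preserve $\mathcal X$, and on $\mathcal X$ a reset does not change $\lfloor x\rfloor$. Call $z\in\mathcal X\cap A_k$ an \emph{entry point} if $\lfloor z\rfloor\equiv-1\pmod Q$.

Start from an entry point $z$ with $R(z)\ge L$. Consider the paths that make exactly $Q-1$ unit jumps, and no other jump, in time $Q/5$, and then exactly one unit jump followed by one reset in the next unit of time. They stay in $A_k$ during the first stage. They end at an entry point $z'$ with $\lfloor z'\rfloor=\lfloor z\rfloor-Q$ and $R(z')=R(z)-1$. Their total weight in $S^c$ is at least
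\[
e^{Q}\,e^{-\bar J(Q/5+1)}\,\frac{(Q/5)^{Q-1}}{(Q-1)!}\cdot\frac1{8Q^3}\ge\frac{e^{0.19Q}}{5Q^4}\ge1,
\]
where we used $Q!\le Q(Q/e)^Q$. By Lemma \ref{comp}(b) and induction on $j$,
\begin{equation}\label{highway}
u\big(z,j(Q/5+1)\big)\ge\eta
\end{equation}
for every entry point $z$ with $\lfloor z\rfloor-jQ\in[-L/5,-L/10]$ and $R(z)\ge L+j$.

Now let $(x,t)\in L\cdot E$. Suppose that $R(x)\ge2L$ and that the fractional part of $x$ is at least $1/Q$. Fewer than $Q$ unit jumps, followed by fewer than $Q$ resets, lead from $x$ to an entry point $z$ with $R(z)\ge2L-Q$. This happens in unit time with probability at least some $\beta>0$ depending only on $Q$.

Let $j$ be the least integer with $\lfloor z\rfloor-jQ\le-L/10$. Then $j\le4.6t/Q+Q+1$. For large $L$ it follows that $j\le L-Q$ and $s:=j(Q/5+1)+1\le0.95t$. By \eqref{highway} and Lemma \ref{comp}(b) with $b=0$, we get $u(x,s)\ge\beta\eta$. By \eqref{sit},
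\[
u(x,t)\ge\min\{1/2,\ \beta\eta e^{L/40}\}=1/2,
\]
provided that $L$ is large in terms of $Q$. By \eqref{ready}, such points fill a fraction of $L\cdot E$ that tends to $1$. Thus $\liminf_k\fint_Eu^{1/L_k}\ge1/2$ for every $\omega$. Together with Step 2, this proves (b).\qed

\subsection{Loss of uniform convergence}
Take a stationary renewal process on $\R$ whose gaps have lengths $\lambda$ with $\mathbb P[\lambda>r]=r^{-5/4}$ for $r\ge1$. Let $a$ be the mollification, at unit scale, of the function equal to $\lambda^{-2}/2$ on each gap of length $\lambda$. Put
\[
f=f_1(u)+a(x,\omega)u(1-u),
\]
where $f_1$ is smooth, $0\le f_1(u)\le u$, $f_1'(0)=1$, and $f_1=0$ on $[1/2,1]$.

Among $\delta/\eps$ consecutive gaps, the probability that none is longer than $2\eps^{-3/4}$ is at most $\exp(-C^{-1}\delta\eps^{-1/16})$. Apply the Borel--Cantelli lemma along $1/\eps\in\mathbb N$, together with the law of large numbers. Almost surely, for every open interval $I$ and all small $\eps$, the interval $I/\eps$ contains a gap of length $\lambda\ge\eps^{-3/4}$.

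Take $I$ disjoint from $\overline G$, and let $x$ be the midpoint of such a gap. The function $z=(u-1/2)_+$ satisfies $z_t\le J*z-z+a$. It is at most $1$, and it vanishes initially on the gap. Stop the process $x-Y$ when it leaves $B(x,\lambda/3)$. Doob's inequality gives
\[
z(x,t/\eps)\le\frac t{\eps\lambda^2}+\bP\Big(\sup_{s\le t/\eps}|Y_s|\ge\frac\lambda3\Big)\le\frac{Ct}{\eps\lambda^2}\le Ct\eps^{1/2}.
\]
Hence $\inf_Iu^\eps(\cdot,t)\le1/2+o(1)$ for every $t>0$, which proves (c).\qed

\end{document}
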